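\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Np}{\mathcal{N}_p}
\newcommand{\ep}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title[The Riesz transform on the percolation cluster]{Sharp and weighted estimates for the Riesz transform on the supercritical percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the Riesz transform on the infinite cluster of supercritical percolation in $\ZZ^d$ for $2<p<\infty$. If $d\ge3$, its $\ell^p$ norm on a cube of radius $R$ is almost surely comparable to $(\log R)^{\frac d{d-1}(\frac12-\frac1p)}$. If $d=2$, we obtain the same exponent up to $o(1)$. For $d\ge 3$ we deduce the optimal logarithmic weight on the whole cluster.
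\end{abstract}

\maketitle

\section{Introduction and main results}

On $\mathbb R^d$ and on $\ZZ^d$, the Riesz transform $\nabla\Delta^{-1/2}$ is a Calder\'on--Zygmund operator. It is therefore bounded on $L^p$ for $1<p<\infty$, with or without an $A_p$ weight.

On other spaces, the two sides of $p=2$ behave differently. For $p<2$, boundedness was proved under doubling and Gaussian upper bounds in \cite{CD,Ru}, and it is now known on every complete manifold \cite{CJLL}; see \cite{Wa} for graphs. For $p>2$, the geometry matters. The positive results rest on uniform Poincar\'e inequalities or gradient estimates \cite{ACDH,AC,BR,CDLY}, and a weighted theory under doubling and Gaussian upper bounds is given in \cite{AM4}. Boundedness fails when the diffusion is slow \cite{Fe}.

The infinite cluster of supercritical percolation is a basic graph to which none of these results for $p>2$ applies. At large scales it looks Euclidean: Barlow \cite{Ba} proved Gaussian bounds, and Armstrong and Dario \cite{AD} proved a Lipschitz estimate for harmonic functions. But it contains every finite connected subgraph of $\ZZ^d$, so doubling and the Poincar\'e inequality both fail. The problem is then to find how large the Riesz transform is. To our knowledge, this has not been done for any $p>2$. The estimates of \cite{Ba,AD} do not decide it, since in a cube of radius $R$ they start only at an unspecified power of $\log R$.

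Fix $d\ge2$ and consider Bernoulli bond percolation $\omega$ on $\ZZ^d$ with parameter $\mathfrak p\in(\mathfrak p_c,1)$. Let $\C$ be the infinite cluster and $E(\C)$ its set of open edges, each with a fixed orientation. We write $m(x)$ for the degree of $x$ in $\C$, $P$ for the transition operator of simple random walk, and
$$
\Delta=I-P,\qquad \nabla u(e)=u(x)-u(y)\quad\text{for } e=(x,y).
$$
Functions are real valued and are extended by zero off $\C$ when needed. Norms are taken with respect to $m$ on vertices and counting measure on edges. The Riesz transform $\R=\nabla\Delta^{-1/2}$ is an isometry from $\ell^2(\C)$ into $\ell^2(E(\C))$.

Let $|x|$ be the maximum norm, $B(x,r)=\{z\in\ZZ^d:|z-x|\le r\}$, $B_R=B(0,R)$ and $\C(x,r)=\C\cap B(x,r)$. We set
$$
\Np(R)=\sup\big\{\|\R f\|_{\ell^p(B_R)}:\ f\text{ supported in }B_R,\ \|f\|_p\le1\big\},
$$
where $\ell^p(B_R)$ refers to the edges contained in $B_R$.

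\begin{theor}\label{main}
Let $2<p<\infty$ and $\gamma=\frac d{d-1}\big(\frac12-\frac1p\big)$.

$(i)$ If $d\ge3$, there are $c,C>0$, depending only on $d,\mathfrak p,p$, such that almost surely, for all large $R$,
$$
c\,(\log R)^{\gamma}\le \Np(R)\le C\,(\log R)^{\gamma}.
$$

$(ii)$ If $d=2$, then almost surely $\Np(R)=(\log R)^{\gamma+o(1)}$ as $R\to\infty$.
\end{theor}

In the plane we do not determine the factor $(\log R)^{o(1)}$. For $d\ge3$, the theorem gives an inequality on the whole cluster with the best possible power of the logarithm. Here $|e|$ is the norm of the initial point of $e$.

\begin{corol}\label{global}
Let $d\ge3$, $2<p<\infty$ and $a\in\mathbb R$. Almost surely, an inequality
$$
\sum_{e\in E(\C)}\frac{|\R f(e)|^p}{\log^{a}(2+|e|)}\le C(\omega)\,\|f\|_p^p
$$
holds for all finitely supported $f$ if and only if $a\ge\frac d{d-1}\big(\frac p2-1\big)$.
\end{corol}

The logarithm disappears after averaging. For $x\in\ZZ^d$, put
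$$
\D_ru(x)=\Big(r^{-d}\sum_{e\in E(\C),\ e\subset B(x,r)}|\nabla u(e)|^2\Big)^{1/2}.
$$

\begin{theor}\label{averaged}
There is $K=K(d,\mathfrak p)$ such that almost surely, for all large $R$, the following holds. If $(\log R)^K\le\rho\le R$, $2<q<\infty$ and $w\in A_{q/2}(\ZZ^d)$, then
$$
\|\D_\rho\Delta^{-1/2}f\|_{\ell^q(B_{2R},w)}\le C(d,\mathfrak p,q,w)\,\|f\|_{\ell^q(w)}
$$
for all $f$ supported in $B_R$.
\end{theor}

Averaged estimates of this kind are known for uniformly elliptic equations with random coefficients \cite{ADan,DO}. We prove Theorem \ref{averaged} with the good-$\lambda$ inequality of Auscher and Martell \cite{AM1}, using regularity of local solutions in place of kernel estimates, as in \cite{Sh,AC}.

The main work is below the scale $\rho$. There we pass by duality to the potential of a dipole and cut it into two parts. The peak is controlled by the isoperimetric inequality of Pete \cite{Pe}. The remainder is compared with a nearby regular configuration, which Talagrand's convex distance inequality \cite{Ta} provides. The lower bound comes from a cube attached to the cluster by a single edge. Such cubes were used in \cite{Pe} to show that the isoperimetric estimate is sharp.

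Section \ref{applications} contains two applications. The upper bounds are proved in Sections \ref{proof} and \ref{resolvent}, and the lower bounds in Section \ref{traps}.

\section{Applications}\label{applications}

\subsection{Logarithmic weights}
We prove Corollary \ref{global}. Necessity follows from the lower bound in Theorem \ref{main}. For sufficiency we may take $a=p\gamma$.

We use the regularity scale $\X$ and Lemma \ref{lip} from the next section. Choose a large integer $R_0=R_0(\omega)$ such that Theorem \ref{main} applies for $R\ge R_0$ and $\X(z)\le\log^K(R_0+|z|)$ for all $z$. Suppose that $e$ starts at $z$, that $r\ge\max(|z|,R_0)/4$, and that $g$ vanishes on $B(z,2r)$. Lemma \ref{lip} $(ii)$ and the $\ell^2$ bound give
\begin{equation}\label{far}
|\R g(e)|\le C\log^{Kd/2}(R_0+|z|)\;r^{-d/2}\|g\|_2 .
\end{equation}

Let $R_k=R_0^{2^k}$, $A_0=B_{R_1}$ and $A_k=B_{R_{k+1}}\setminus B_{R_k}$ for $k\ge1$. On the edges starting in $A_k$, write $f=f_k'+f_k''+f_k'''$. Here $f_k'$ is the part of $f$ in $B_{R_{k-1}}$, with $f_0'=0$, and $f_k'''$ is the part outside $B_{R_{k+2}}$. By Theorem \ref{main}, the contribution of $f_k''$ to the weighted sum is at most $C(\omega)\|f_k''\|_p^p$, and the supports of the $f_k''$ have bounded overlap.

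Apply \eqref{far} to $f_k'$ with $r=|z|/4$, and to the dyadic pieces of $f_k'''$. H\"older's inequality gives
\begin{align*}
\|\R f_k'\|_{\ell^p(A_k)}&\le C(\log R_k)^{C}(R_{k-1}/R_k)^{d(\frac12-\frac1p)}\|f\|_p,\\
\|\R f_k'''\|_{\ell^p(A_k)}&\le C(\log R_k)^{C}(R_{k+1}/R_{k+2})^{d/p}\|f\|_p .
\end{align*}
Both bounds are summable in $k$. \qed

\subsection{The reverse inequality}
Let $2<p<\infty$, and consider the best constant in
$$
\|\Delta^{1/2}f\|_{\ell^{p'}(B_R)}\le C\,\|\nabla f\|_{p'}\qquad (f\text{ supported in }B_R).
$$
It satisfies the same two-sided estimates as $\Np(R)$. Indeed, the identity $\langle\Delta^{1/2}f,g\rangle=\sum_e\nabla f(e)\,\R g(e)$ bounds it by $\Np(R+1)$. The lower bound follows from \eqref{trap} and H\"older's inequality.

\section{Proof of the upper bounds}\label{proof}

We may take $R$ to be an integer, and we write
$$
N=\log R,\qquad V=N^{d/(d-1)},\qquad J_r=(I+r^2\Delta)^{-1}.
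$$
Constants $c,C$ depend only on $d$, $\mathfrak p$ and the exponents under consideration. We denote by $T(x,y)$ the matrix of an operator $T$, by $d_\omega$ the graph distance on $\C$, and by $\M$ the uncentered maximal operator over cubes of $\ZZ^d$.

Each $J_r$ is a self-adjoint Markov operator, and
\begin{equation}\label{formulas}
\Delta^{-1/2}=\frac2\pi\int_0^\infty J_r\,dr,\qquad
\Delta^{1/2}=\frac2\pi\int_0^\infty (I-J_r)\,\frac{dr}{r^2}.
\end{equation}
The Carne--Varopoulos bound \cite{Ca} gives, for every $\lambda>0$,
$$
P^n(x,y)\le Ce^{-d_\omega(x,y)^2/2n}\le Ce^{-\lambda d_\omega(x,y)+\lambda^2n/2}.
$$
Summing the power series of $J_r$ and $e^{-t\Delta}$, with $\lambda=c/r$ and $\lambda=c$ respectively, we get
\begin{align}
J_r(x,y)&\le Ce^{-c\,d_\omega(x,y)/r}&&(r\ge1),\label{decay}\\
e^{-t\Delta}(x,y)&\le C\,t\,e^{-c|x-y|}&&(0<t\le d|x-y|).\label{short}
\end{align}

We collect the known large-scale estimates in one statement.

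\begin{theor}\label{known}
There are $\kappa\ge2$, $0<s\le1$ and random variables $\X(x)\ge2$, $x\in\ZZ^d$, with $\PP(\X(x)>t)\le Ce^{-ct^s}$, such that almost surely the following hold for all $x$ and all $r\ge\X(x)$.

$(a)$ $\#\C(x,r)\ge cr^d$, and every finite cluster meeting $B(x,r)$ has diameter less than $r/3$.

$(b)$ For every $u$, $\ \inf_{a}\sum_{\C(x,r)}|u-a|^2\le Cr^{d+2}\,\D_{\kappa r}u(x)^2$.

$(c)$ If $r'\ge r$ and $\Delta u=0$ on $\C(x,r')$, then $\D_ru(x)\le C\D_{r'}u(x)$.

$(d)$ If $x,y\in\C$ and $t\ge\max(\X(x),d|x-y|)$, then
$$
e^{-t\Delta}(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}.
$$
\end{theor}

The volume bound and $(b)$ are in \cite[Section 2]{Ba} for balls of $d_\omega$, and they pass to cubes by \cite{AP}. For finite clusters see \cite[Chapter 8]{Gr}. Item $(c)$ is the gradient form of \cite[Theorem 2 $(iii)$]{AD} with $k=0$, stated there after the theorem. Item $(d)$ is \cite[Theorem 1 and (0.5)]{Ba}.

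By $(d)$, the first integral in \eqref{formulas} converges pointwise on finitely supported functions. Applying $(b)$ to indicator functions shows that any two points of $\C(x,r)$ are joined by an open path in $B(x,\kappa r)$. We put $K=2/s$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{scale}
\X\le N^K\ \text{ on }B_{3R}\quad\text{for all large }R.
\end{equation}

\begin{lemma}\label{lip}
Let $\X(x)\le\rho\le r$.

$(i)$ If $|\Delta u|\le H$ on $\C(x,r)$, then $\D_\rho u(x)\le C\D_ru(x)+CrH$.

$(ii)$ Assume also that $\X\le r$ on $B(x,r)$. If $g$ is finitely supported and vanishes on $B(x,2r)$, then $u=\Delta^{-1/2}g$ satisfies
$$
\D_\rho u(x)\le C\D_ru(x)+Cr\sum_y\frac{|g(y)|}{|y-x|^{d+1}}.
$$
\end{lemma}

\begin{proof}
If $\psi$ is supported in $\C(x,t)$ and $t\ge\X(x)$, then $\|\psi\|_2\le Ct\|\nabla\psi\|_2$. This follows from $(b)$ on a cube $B(x,Ct)$ so large that, by $(a)$, $\psi$ vanishes on half of $\C(x,Ct)$.

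Let $r_j=2^{-j}r$, and choose $k$ with $\rho\le r_k<2\rho$. For $j\le k$, let $\psi_j$ be supported in $\C(x,r_j)$ and solve $\Delta\psi_j=\Delta u$ there. Testing with $\psi_j$ gives $\|\nabla\psi_j\|_2\le Cr_j^{1+d/2}H$. Now write
$$
u=(u-\psi_0)+\sum_{j<k}(\psi_j-\psi_{j+1})+\psi_k .
$$
The first term is harmonic on $\C(x,r)$, and $\psi_j-\psi_{j+1}$ is harmonic on $\C(x,r_{j+1})$. Thus $(c)$ gives $(i)$.

For $(ii)$ and $z\in\C(x,r)$, we have
$$
\Delta u(z)=\Delta^{1/2}g(z)=-\frac1{2\sqrt\pi}\int_0^\infty e^{-t\Delta}g(z)\,\frac{dt}{t^{3/2}}.
$$
By \eqref{short} and $(d)$, this is bounded by $C\sum_y|g(y)|\,|y-x|^{-d-1}$, and we apply $(i)$.
\end{proof}

The next result is a special case of \cite[Theorem 3.1 and Section 5]{AM1}; see also \cite[Theorem 3.1]{AM4}.

\begin{theor}\label{goodlambda}
Let $F,G\ge0$ on $\ZZ^d$, with $F$ summable, and let $A\ge1$. Suppose that on each cube $B$ we have $F\le G_B+H_B$, where $G_B,H_B\ge0$ and, for all $x,\bar x\in B$,
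$$
\frac1{\#B}\sum_BG_B\le G(x),\qquad \max_BH_B\le A\,\M F(x)+G(\bar x).
$$
Then $\|\M F\|_{\ell^t(w)}\le C(d,A,t,w)\|G\|_{\ell^t(w)}$ for $1<t<\infty$ and $w\in A_\infty$.
\end{theor}

\begin{proof}[Proof of Theorem \ref{averaged}]
Assume \eqref{scale}. Set $u=\Delta^{-1/2}f$, $\chi(z)=(1-|z|/3R)_+^d$ and $F=\chi\,(\D_\rho u)^2$. We check the hypotheses of Theorem \ref{goodlambda} with $G=C\M(f^2)$. The result then follows by taking $t=q/2$, since $\chi\ge3^{-d}$ on $B_{2R}$ and $\M$ is bounded on $\ell^{q/2}(w)$.

Let $B=B(z_0,r)$, $r_1=\max(r,\rho)$ and $x\in B$. Suppose first that $|z_0|\ge3R-4r_1$. Then $\chi\le C\min(1,r_1/R)^d$ on $B$, so the mean of $F$ on $B$ is at most $C\max(r_1,R)^{-d}\|f\|_2^2$. This is at most $G(x)$ if $B$ meets $B_{3R}$, and otherwise $F=0$ on $B$. We take $G_B=F$ and $H_B=0$.

Suppose next that $|z_0|<3R-4r_1$. Then $B(z_0,2r_1)\subset B_{3R}$, and $\chi$ is comparable to $\chi(z_0)$ on this cube. The mean of $(\D_\rho u)^2$ over it is at least $c\,\D_{2r_1}u(z_0)^2$. Hence
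\begin{equation}\label{MF}
\chi(z)\,\D_{2r_1}u(z_0)^2\le C\M F(x)\qquad(z\in B).
\end{equation}
If $r\le\rho$, this allows us to take $G_B=0$ and $H_B=F$.

If $r>\rho$, let $f_1=f1_{B(z_0,4r)}$, $f_2=f-f_1$ and $u_i=\Delta^{-1/2}f_i$. We take $G_B=2(\D_\rho u_1)^2$ and $H_B=2\chi\,(\D_\rho u_2)^2$. The mean of $G_B$ on $B$ is at most $Cr^{-d}\|f_1\|_2^2\le G(x)$. For $z,\bar x\in B$, Lemma \ref{lip} $(ii)$ gives
$$
\D_\rho u_2(z)\le C\D_ru_2(z)+C\M f(\bar x)\le C\D_{2r}u(z_0)+C\M(f^2)(\bar x)^{1/2}.
$$
Together with \eqref{MF}, this is the required bound on $H_B$.
\end{proof}

To go below the scale $N^K$ we need an estimate for
$$
\beta(r)=\max_{(x,y)\in E(\C),\ x,y\in B_R}\ \sum_z|J_r(x,z)-J_r(y,z)|\ \le 2 .
$$
The following lemma is proved in Section \ref{resolvent}.

\begin{lemma}\label{gradient}
Let $\sigma=\frac{d-2}{4d(d-1)}$, $\ep>0$ and $\theta=\frac12-\sigma+\ep$. Almost surely, for all large $R$,
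$$
\beta(r)\le C\Big(\frac V{r^2}+\frac{V^\theta}r\Big),\qquad \sqrt V\le r\le N^{dK}.
$$
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Let $\rho=N^K$ and $\tau=\rho^d\ge V$, and write $\R=\R(I-J_\tau)+\R J_\tau$. All operator norms below concern functions supported in $B_R$ and edges contained in $B_R$. Both terms are contractions on $\ell^2$.

For the first term we use \eqref{formulas}, together with the identity $J_r(I-J_\tau)=\tau^2r^{-2}J_\tau(I-J_r)$ when $r\ge\tau$. Lemma \ref{gradient} gives
\begin{equation}\label{first}
\|\R(I-J_\tau)\|_{\infty\to\infty}\le C\int_0^\tau\beta(r)\,dr+C\tau\beta(\tau)\le C\big(\sqrt V+V^{\theta+\ep}\big).
\end{equation}

For the second term, let $q>p$, $u=\Delta^{-1/2}f$ and $\phi=\D_{2\kappa\rho}u$. By Theorem \ref{averaged}, $\|\phi\|_{\ell^q(B_{2R})}\le C\|f\|_q$. Let $\xi,\xi'\in B_{2R}$ with $|\xi-\xi'|\le\rho$. By $(a)$ and $(b)$, the means of $u$ on $\C(\xi,\rho)$ and $\C(\xi',\rho)$ differ by at most $C\rho\,\phi(\xi)$. By $(b)$ again, $u$ differs from its mean on $\C(\xi,\rho)$ by at most $C\rho^{1+d/2}\phi(\xi)$. Chaining, we get for $x\in\C\cap B_R$ and $z\in\C(x,R)$
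\begin{equation}\label{chain}
|u(z)-u(x)|\le C(|z-x|+\tau)\max_{B(x,|z-x|)}\phi .
\end{equation}

For an edge $e=(x,y)$ in $B_R$,
$$
\R J_\tau f(e)=\sum_z\big(J_\tau(x,z)-J_\tau(y,z)\big)\big(u(z)-u(x)\big).
$$
Put $t=\tau V^\ep$, and take $q$ so large that $t^{d/q}\le V^\ep$. Note that the function $x\mapsto\max_{B(x,j)}\phi$ has $\ell^q(B_R)$ norm at most $Cj^{d/q}\|f\|_q$ for $1\le j\le R$. We split the sum into three parts.

By \eqref{chain}, the terms with $|z-x|\le t$ contribute at most
$$
C\beta(\tau)\,t^{1+d/q}\|f\|_q\le CV^{\theta+2\ep}\|f\|_q
$$
to the $\ell^q$ norm. By \eqref{decay} and \eqref{chain}, those with $t<|z-x|\le R$ contribute at most
$$
C\sum_{|z|>t}e^{-c|z|/\tau}|z|^{1+d/q}\,\|f\|_q\le C\|f\|_q .
$$
For $|z-x|>R$ we use \eqref{decay} and $|u(z)-u(x)|\le d_\omega(x,z)^{1/2}\|f\|_2$. The contribution is at most $CR^Ce^{-cR/\tau}\|f\|_q$. Altogether,
\begin{equation}\label{second}
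\|\R J_\tau\|_{q\to q}\le CV^{\theta+2\ep}.
\end{equation}

We interpolate \eqref{first} and \eqref{second} with the $\ell^2$ bounds. If $d\ge3$, take $\ep=\sigma/6$ and require also $q\ge2/\sigma$. Then $\theta+2\ep\le\frac12-\frac1q$, so both terms have $\ell^p$ norm at most $CV^{\frac12-\frac1p}=CN^\gamma$. If $d=2$, then $\sigma=0$, and letting $\ep\to0$ and $q\to\infty$ gives $\Np(R)\le N^{\gamma+o(1)}$.
\end{proof}

\section{The gradient of the resolvent}\label{resolvent}

We prove Lemma \ref{gradient}. Let $L=\lceil N^{\ep_0}\rceil$ with $0<\ep_0<1/2$. The letter $\Lambda$ stands for quantities bounded by $CL^{C_0}$, where $C_0$ depends only on $d$. At the end, $\ep_0$ is chosen so small that $\Lambda\le CV^\ep$. For $x\in B_R$ we write $Q=B(x,N^{dK+1})$ and $2Q=B(x,2N^{dK+1})$. Edges of the full lattice, open or closed, are denoted by $b$.

\subsection{Properties of the configuration}
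Call $z\in\ZZ^d$ \emph{long} if an open path joins it to a vertex at distance $L$. Every vertex of $\C$ is long. Call $z$ \emph{smooth} if $B(z,L)$ contains a long vertex and any two long vertices of $B(z,3L)$ are joined by an open path in $B(z,3\kappa L)$. Smoothness depends only on the edges in $B(z,4\kappa L)$, and by Theorem \ref{known} it holds when $\X(z)\le L$. An edge $b$ is smooth if both its endpoints are, and \emph{rough} otherwise.

Almost surely, for all large $R$ and all $x\in B_R$, the following hold.

\smallskip
(I) Every finite connected $S\subset\C$ with $x\in S$ and $\#S\ge C_1V$ has at least $c(\#S)^{(d-1)/d}$ open boundary edges.

(II) There are at most $\Lambda N$ rough edges in $2Q$.

(III) For all weights $\alpha_b\ge0$ on the edges of $2Q$, there is a configuration $\omega_0$ which satisfies the conclusions of Theorem \ref{known} with $\X\le L$ on $2Q$, and for which
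$$
\sum_{b:\ \omega_0(b)\ne\omega(b)}\alpha_b\le C\sqrt N\,\Big(\sum_b\alpha_b^2\Big)^{1/2}.
$$

By the Borel--Cantelli lemma, it suffices to show that each property fails with probability $O(R^{-d-2})$ for a given $x$.

For (I), we use \cite[Theorem 1.2]{Pe}. It states that, for a suitable $c$, the probability that some finite connected $S\ni x$ in $\C$ with $\#S\ge n$ violates this inequality is at most $\exp(-c'n^{(d-1)/d})$. We take $C_1$ large.

For (II), divide $2Q$ into $\Lambda$ classes of vertices at mutual distance greater than $8\kappa L$. Within a class, the smoothness events are independent. So a class contains at least $N$ vertices which are not smooth with probability at most $(\#(2Q)\,Ce^{-cL^s})^N\le R^{-d-3}$.

For (III), recall Talagrand's inequality \cite[Theorem 4.1.1]{Ta}. Let $A$ be a subset of a finite product probability space. Outside an event of probability $\PP(A)^{-1}e^{-\lambda^2/4}$, a point $\omega$ has the following property: for all weights $\alpha\ge0$, some point of $A$ differs from $\omega$ on a set of coordinates of total weight at most $\lambda\|\alpha\|_2$. We apply this to the set $A$ of restrictions to $2Q$ of the configurations allowed in (III). For large $R$ we have $\PP(A)\ge1/2$, and we take $\lambda^2=4(d+2)N$.

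We also need to extend functions from $\C$ to $\ZZ^d$. If $z$ is not long and $B(z,L)$ contains a long vertex, let $\pi(z)$ be such a vertex. Otherwise let $\pi(z)=z$. For $\psi$ on $\C$, extended by zero, put $\widetilde\psi=\psi\circ\pi$. Then $\widetilde\psi=\psi$ on $\C$, and $\widetilde\psi=0$ at the long vertices outside $\C$.

If $b=(z,z')$ is smooth, then $\pi(z)$ and $\pi(z')$ are joined by an open path in $B(z,3\kappa L)$. Either this path lies in $\C$, or $\psi$ vanishes on it. Hence
\begin{equation}\label{ext}
\sum_{b\text{ smooth}}|\nabla\widetilde\psi(b)|^j\le\Lambda\|\nabla\psi\|_j^j\quad(j=1,2),\qquad
\sum_z\widetilde\psi(z)^2\le\Lambda\|\psi\|_2^2 .
\end{equation}

\subsection{The dipole}
Fix an edge $(x,y)\in E(\C)$ in $B_R$ and $\sqrt V\le r\le N^{dK}$. Let
$$
v(z)=r^2\,\frac{J_r(x,z)-J_r(y,z)}{m(z)} .
$$
We have to bound $r^{-2}\|v\|_1$. With
$$
\E(\varphi,\psi)=\sum_{e\in E(\C)}\nabla\varphi(e)\,\nabla\psi(e)+r^{-2}\sum_{z\in\C} m(z)\,\varphi(z)\psi(z),
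$$
the function $v$ satisfies
\begin{equation}\label{dipole}
\E(v,\psi)=\psi(x)-\psi(y)\qquad\text{for all bounded }\psi .
\end{equation}

Since $v(x)-v(y)=\E(v,v)\ge(v(x)-v(y))^2$, we have $\E(v,v)\le1$. Away from $x$ we have $\Delta v+r^{-2}v\le0$, so $v$ has no positive local maximum there. Consequently, for $a>0$, the finite set $\{v>a\}$ is either empty or connected and contains $x$. The same holds for $-v$ and $y$.

Taking $\psi=1$ in \eqref{dipole} shows that $v$ has both signs. So $v(x)=\max v>0>\min v=v(y)$, and $|v|\le1$. Taking $\psi=\min((v-a)_+,a'-a)$ gives
\begin{equation}\label{flux}
\big\|\nabla\min\big((v-a)_+,a'-a\big)\big\|_2^2\le a'-a\qquad(0\le a<a').
\end{equation}

Set $h=V^{-(d-2)/d}$ and $Tv=\max(-h,\min(v,h))$. By \eqref{decay}, the function $v^\infty=v1_{Q^c}$ satisfies $\|v^\infty\|_1\le N^Ce^{-cN}$. In particular $|v|\le h$ outside $Q$, and
$$
v=v^\sharp+v^\flat+v^\infty,\qquad v^\sharp=v-Tv,\qquad v^\flat=1_Q\,Tv .
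$$
Both $v^\sharp$ and $v^\flat$ are supported in $Q$, and $\E(v^\flat,v^\flat)\le C$.

\subsection{The peak}
We claim that
\begin{equation}\label{peak}
\|v^\sharp\|_1\le CV,\qquad \|\nabla v^\sharp\|_1\le\Lambda V^{\frac12-\sigma}.
\end{equation}
If $d=2$, then $h=1$ and $v^\sharp=0$. So let $d\ge3$. By symmetry it suffices to treat $(v-h)_+$.

We first show that $W=\#\{v>h\}$ is at most $CV$. We may assume $W\ge C_1V$. Then (I) applies to every set $\{v>a\}$ with $0<a<h$. Let $\psi=\min(v_+,h)$, $\nu=\frac{2(d-1)}{d-2}$ and $2^*=\frac{2d}{d-2}$. The coarea formula gives
$$
\|\psi\|_{2^*}^\nu=\|\psi^\nu\|_{\frac d{d-1}}\le C\|\nabla\psi^\nu\|_1\le C\|\nabla\psi\|_2\,\|\psi\|_{2^*}^{\nu-1}.
$$
By \eqref{flux}, $hW^{1/2^*}\le C\sqrt h$, that is, $W\le CV$. This proves the first bound in \eqref{peak}. By the Cauchy--Schwarz inequality, it also gives
\begin{equation}\label{crude}
\|\nabla(v-h)_+\|_1\le C\sqrt V .
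\end{equation}

To gain a power of $V$, we slice the peak. Let $\delta=\sqrt h$, so that $\delta\ge h$ and $\sqrt V/\delta=N$. For $2\le j\le1/\delta$, let $\Sigma_j=\{j\delta<v\le(j+1)\delta\}$. Let $\Psi_j$ be the continuous function equal to $1$ on $[j\delta,(j+1)\delta]$, equal to $0$ outside $[(j-1)\delta,(j+2)\delta]$, and affine in between. Then
$$
\sum_j|\Psi_j(t)-\Psi_j(t')|\le\min\Big(4,\ \frac2\delta\,\big|(t-h)_+-(t'-h)_+\big|\Big).
$$
The function $\Psi_j(\widetilde v)$ equals $1$ on $\Sigma_j$, and it vanishes at distance more than $L$ from $Q$. Apply the $\ell^1$ Sobolev inequality of $\ZZ^d$ to it and sum over $j$. We use \eqref{ext} and \eqref{crude} on smooth edges, and (II) on rough edges. This gives
\begin{equation}\label{slabs}
\sum_j(\#\Sigma_j)^{\frac{d-1}d}\le C\sum_j\sum_b|\nabla\Psi_j(\widetilde v)(b)|\le\Lambda\frac{\sqrt V}\delta+\Lambda N\le\Lambda N .
\end{equation}

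Now divide the edges contributing to $\|\nabla(v-h)_+\|_1$ into three groups.
\begin{itemize}
\item Those with $|\nabla v|>\delta$ contribute at most $\E(v,v)/\delta\le V^{\frac12-\frac1d}$.
\item Those with $v\le2\delta$ at both endpoints number at most $CV$. By \eqref{flux} they contribute at most $C\sqrt{\delta V}$.
\item Each remaining edge has its higher endpoint in some $\Sigma_j$, and $v$ takes values in $((j-1)\delta,(j+1)\delta]$ at both endpoints.
\end{itemize}
By \eqref{flux}, H\"older's inequality and \eqref{slabs}, the third group contributes at most
$$
C\sum_j(\delta\,\#\Sigma_j)^{1/2}\le C\delta^{\frac12}\,\delta^{-\frac{d-2}{2(d-1)}}(\Lambda N)^{\frac d{2(d-1)}}\le\Lambda\,\delta^{\frac1{2(d-1)}}\sqrt V=\Lambda V^{\frac12-\sigma}.
$$
The first two contributions are no larger than this, and \eqref{peak} follows.

\subsection{Comparison with a regular configuration}
Let $\varphi=\widetilde{v^\flat}$ and $f=\operatorname{sign}\varphi$. For $b=(z,z')$, put
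$$
\eta_b=|\nabla\varphi(b)|+r^{-1}\big(|\varphi(z)|+|\varphi(z')|\big).
$$
Since $|\varphi|\le h$, \eqref{ext} and (II) give $\sum_b\eta_b^2\le\Lambda(1+Nh^2)$. Let $\alpha_{b'}$ be the sum of the $\eta_b$ over those $b=(z,z')$ with $b'\subset B(z,L+1)$. These weights are supported in $2Q$. By (III), there is a configuration $\omega_0$ with $\X\le L$ on $2Q$ such that
\begin{equation}\label{close}
\sum_{b':\ \omega_0(b')\ne\omega(b')}\alpha_{b'}\le\Lambda\big(\sqrt N+Nh\big).
\end{equation}

Let $\C_0$ be the infinite cluster of $\omega_0$, and let $Z$ be the symmetric difference of $E(\C)$ and $E(\C_0)$. We claim that
\begin{equation}\label{mismatch}
\sum_{b\in Z}\eta_b\le\Lambda\big(\sqrt N+Nh\big).
\end{equation}
By \eqref{close}, it suffices to show that if $b=(z,z')\in Z$ and $\eta_b\ne0$, then $\omega$ and $\omega_0$ differ somewhere in $B(z,L+1)$.

Suppose they agree there. Then $b$ is open in both configurations, and $z,z'$ are long in both. By Theorem \ref{known} $(a)$, the vertices of $2Q$ which are long in $\omega_0$ belong to $\C_0$. Thus $b\in E(\C_0)$, and therefore $b\notin E(\C)$. So $z$ and $z'$ are long vertices outside $\C$, and $\varphi$ vanishes at both. This contradicts $\eta_b\ne0$.

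Let $\Delta_0$ be the Laplacian of $\C_0$, and let $u_0=(I+r^2\Delta_0)^{-1}f$ on $\C_0$. Then $|u_0|\le1$ and $|\Delta_0u_0|\le2r^{-2}$. We work in $\omega_0$ for a moment, with $z\in2Q$. Caccioppoli's inequality gives $\D_ru_0(z)\le C/r$. Since $3\kappa L\le r$, Lemma \ref{lip} $(i)$ gives $\D_{3\kappa L}u_0(z)\le C/r$. By $(b)$, the oscillation of $u_0$ on $\C_0\cap B(z,3L)$ is then at most $\Lambda/r$.

Extend $u_0$ to $\ZZ^d$ by its value at a nearest point of $\C_0$. By $(a)$, we obtain
\begin{equation}\label{u0}
|u_0|\le1,\qquad|\nabla u_0(b)|\le\Lambda/r\quad\text{for every }b\subset2Q .
\end{equation}

For $b=(z,z')$, set
$$
I_b=\nabla\varphi(b)\,\nabla u_0(b)+r^{-2}\big[\varphi\,(u_0-f)\big](z)+r^{-2}\big[\varphi\,(u_0-f)\big](z').
$$
By \eqref{u0}, $|I_b|\le\Lambda\eta_b/r$. The equation for $u_0$, tested against $\varphi$, and the choice of $f$ give respectively
$$
\sum_{b\in E(\C_0)}I_b=0,\qquad
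\sum_{b\in E(\C)}I_b=\E(v^\flat,u_0)-r^{-2}\|v^\flat\|_1 .
$$
Hence \eqref{mismatch} implies
$$
r^{-2}\|v^\flat\|_1\le|\E(v^\flat,u_0)|+\frac\Lambda r\big(\sqrt N+Nh\big).
$$
On the other hand, by \eqref{dipole} and \eqref{u0},
\begin{align*}
|\E(v^\flat,u_0)|&=|u_0(x)-u_0(y)-\E(v^\sharp,u_0)-\E(v^\infty,u_0)|\\
&\le\frac\Lambda r\big(1+\|\nabla v^\sharp\|_1\big)+r^{-2}\|v^\sharp\|_1+C\|v^\infty\|_1 .
\end{align*}
Finally, $\sqrt N=V^{\frac12-\frac1{2d}}$ and $Nh=V^{1/d}$ are both at most $V^{\frac12-\sigma}$. With \eqref{peak}, we conclude that
$$
r^{-2}\|v\|_1\le C\,\frac V{r^2}+\Lambda\,\frac{V^{\frac12-\sigma}}r .
$$
This proves Lemma \ref{gradient}. \qed

\section{Traps and the lower bounds}\label{traps}

Let $n$ be a large integer. Put $\lambda_n=1$ if $d\ge3$, and $\lambda_n=(\log n)^2$ if $d=2$. Consider the adjacent cubes
$$
Q^+=[1,2n+1]\times[-n,n]^{d-1},\qquad Q^-=[-2n,0]\times[-n,n]^{d-1},
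$$
and the edge $e=(x^+,x^-)$, where $x^+=\mathbf e_1$ and $x^-=0$. We write $g_U$ for the arithmetic mean of $g$ on $U$, and $\E^\pm(g)$ for the sum of $|\nabla g|^2$ over the open edges in $Q^\pm$.

\begin{lemma}\label{cube}
There are $c,C>0$ such that, for all large $n$, the following event $A^\pm$ has probability at least $c$: there is $U^\pm\subset Q^\pm$ with $\#U^\pm\ge cn^d$ such that
$$
|g(x^\pm)-g_{U^\pm}|^2\le C\lambda_n\,\E^\pm(g)\qquad\text{for all }g:Q^\pm\to\mathbb R .
$$
\end{lemma}

\begin{proof}
By symmetry we treat $Q^+$. Let $t_j=t_0(1+\frac1{8\kappa})^j$ and $z_j=x^++\lceil\kappa t_j\rceil\mathbf e_1$ for $0\le j\le k$, where $k$ is the last index with $\kappa t_k\le n-1$. If $t_0\ge3$, then $B(z_j,\kappa t_j)\subset Q^+$ and, for $j<k$, $B(z_j,t_j/2)\subset B(z_{j+1},t_{j+1})$.

Fix $t_0$ so large that, with probability at least $1/2$, we have $\X(z_j)\le t_j/2$ for all $j$. On this event, Theorem \ref{known} $(a)$ and $(b)$ show that the means of $g$ on consecutive sets $U_j=\C(z_j,t_j)$ differ by at most $Ct_j^{1-d/2}\E^+(g)^{1/2}$.

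Summing over $j$, we see that with probability at least $1/2$ there are a nonempty $U_0\subset B(z_0,t_0)$ and a set $U^+\subset Q^+$ with $\#U^+\ge cn^d$ such that
$$
|g_{U_0}-g_{U^+}|^2\le C\lambda_n\E^+(g)\qquad\text{for all }g.
$$
The existence of such sets is an increasing event. By the Harris inequality, with probability at least $c$ it occurs together with the event that all edges of $B(z_0,\lceil\kappa t_0\rceil)$ are open. This cube has fixed size and contains $x^+$, so then $|g(x^+)-g_{U_0}|^2\le C\E^+(g)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
Let $\rho=\lceil N^K\rceil$ and $n=\lfloor c_0N^{1/(d-1)}\rfloor$. We say that there is a \emph{trap} at $0$ if the following three events occur:
\begin{itemize}
\item $A^+$ holds;
\item $e$ is open, and all other edges leaving $Q^+$ are closed;
\item $A^-$ holds, and $0$ is joined to the boundary of $B_\rho$ by an open path in the half-space $\{z\cdot\mathbf e_1\le0\}$.
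\end{itemize}
These events depend on disjoint sets of edges in $B_\rho$. Half-spaces percolate for $\mathfrak p>\mathfrak p_c$ \cite[Chapter 7]{Gr}, and $A^-$ is increasing. So the third event has probability at least $c$, and a trap has probability at least $ce^{-Cn^{d-1}}$. This is at least $R^{-1/2}$ if $c_0$ is small.

The cube $B_R$ contains at least $c(R/\rho)^d$ disjoint translates of $B_\rho$. By independence and the Borel--Cantelli lemma, almost surely one of them carries a trap for every large $R$. By \eqref{scale} and Theorem \ref{known} $(a)$, its edge $e$ belongs to $E(\C)$. We keep the same notation for this translate.

Let $S$ be the open component of $x^+$ in $Q^+$, and let $f=1_S$. Then $\nabla f(e)=1$, and $\nabla f=0$ on every other edge of $\C$. Applying the inequalities in Lemma \ref{cube} to indicators of components shows that $U^+\subset S$ and $U^-\subset\C\setminus S$. Therefore, for every $g\in\ell^2(\C)$,
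$$
1=f_{U^+}-f_{U^-}\le Cn^{-d/2}\|f-g\|_2+C\lambda_n^{1/2}\|\nabla g\|_2 .
$$
Take $g=J_rf$ with $r\le n^{d/2}$. Since $f-g=r^2\Delta g$, we get
$$
r^{-2}\langle f-J_rf,f\rangle=\|\nabla g\|_2^2+r^{-2}\|f-g\|_2^2\ge c/\lambda_n .
$$
We integrate in $r$ and use \eqref{formulas}. As $n^d$ is comparable to $V$, this yields
\begin{equation}\label{trap}
\R f(e)=\langle\Delta^{1/2}f,f\rangle\ge c\,\frac{\sqrt V}{\lambda_n},\qquad
\|f\|_p\le CV^{1/p},\qquad\|\nabla f\|_{p'}=1 .
\end{equation}
Hence $\Np(R)\ge cV^{\frac12-\frac1p}/\lambda_n=cN^\gamma/\lambda_n$, which gives the lower bounds in $(i)$ and $(ii)$.
\end{proof}

\end{document}
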